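\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}

\title[Alexander modules and the Surface Group Conjectures]
{Alexander modules and the two-generator Surface Group Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardam, Kielak and Logan proved three conjectures that single out surface groups among one-relator groups, in the case of two generators. We give a short proof of their theorem using Alexander modules. It needs no $L^2$-homology, no BNS invariants and no finite group theory. Two of the conjectures become elementary. The third still uses the theorem that hyperbolic mapping tori of non-abelian free groups have virtual first Betti number at least two.
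\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A covering space of a closed surface is either closed or homotopy equivalent to a graph. Hence in a \emph{surface group}, by which we mean the fundamental group of a closed aspherical surface, subgroups of finite index are one-relator groups and all other subgroups are free. The Surface Group Conjectures, which grew out of a problem of Mel'nikov in the Kourovka Notebook, ask for converses; their history is told in \cite{BFR, GKL}.

\begin{dfn}[{\cite{GKL}}]
An infinite non-free group is a \emph{Mel'nikov group} if it and all of its finite-index subgroups are one-relator groups.
\end{dfn}

Besides surface groups, the known examples are the Baumslag--Solitar groups $\BS(1,n)=\langle a,t\mid tat^{-1}=a^n\rangle$ with $n\neq0$. For $n=\pm1$ these are the groups of the torus and the Klein bottle. The following conjectures are due to Ciobanu--Fine--Rosenberger \cite{CFR}, Fine (see \cite[Question 2.18]{BFR}) and Gardam--Kielak--Logan \cite{GKL}, respectively.

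\begin{conjecture}[Surface Group Conjecture A]
\label{conj:A}
The only residually finite Mel'nikov groups are the surface groups and the groups $\BS(1,n)$ with $n\neq 0$.
\end{conjecture}

\begin{conjecture}[Surface Group Conjecture B]
\label{conj:B}
A Mel'nikov group whose infinite-index subgroups are all free is a surface group.
\end{conjecture}

\begin{conjecture}
\label{conj:C}
An infinite one-relator group whose infinite-index subgroups are all free is either free or a surface group.
\end{conjecture}

Our purpose is to simplify the proof of the main theorem of \cite{GKL}.

\begin{theorem}[Gardam--Kielak--Logan]
\label{thm:main}
Conjectures \ref{conj:A}, \ref{conj:B} and \ref{conj:C} are true for groups generated by two elements.
\end{theorem}

For Conjecture \ref{conj:C}, the proof in \cite{GKL} uses $L^2$-Betti numbers and the Atiyah conjecture to show that kernels of maps to $\Z$ are finitely generated; a variant due to Button, recorded there, uses the coherence theorem of Feighn--Handel. It then passes to a finite-index subgroup with first Betti number $b_1\geqslant2$, and finishes with the Bieri--Neumann--Strebel invariant. We replace the first step by the Hopf property of free groups (Lemma \ref{lem:alexander}), and the last by a comparison of two characteristic polynomials (Proposition \ref{prop:polygon}).

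We have not removed the middle step, Theorem \ref{thm:betti}, which is deep: it rests on work of Brinkmann, Hagen--Wise and Agol. The same results underlie Wilton's later treatment of free-by-cyclic groups \cite[Corollary C]{Wilton}. We use Theorem \ref{thm:betti} once, and only for Conjecture \ref{conj:C}.

For Conjecture \ref{conj:A}, the proof in \cite{GKL} relies on a theorem of Mann--Segal, and through it on the Odd Order Theorem. In a closely related situation, Jaikin-Zapirain--Morales \cite{JM} recognise $\BS(1,n)$ by showing that a profinite group has procyclic Sylow subgroups and applying a theorem of Zassenhaus. We show directly that the kernel of a map onto $\Z$ is abelian, because its intersections with finite-index subgroups all have abelianisations that embed in $\Q$.

Relators are always taken to be non-trivial. We use two classical facts about one-relator groups.
\begin{enumerate}
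\item[(F1)] An infinite non-free one-relator group that is generated by two elements has a presentation $\langle a,t\mid R\rangle$ \cite[II.5.11]{LS}.
\item[(F2)] Let $G=\langle x_1,\dots,x_d\mid S^m\rangle$, where $m\geqslant1$ and $S$ is not a proper power. Then $S$ has order $m$ in $G$, and $G$ is torsion-free if $m=1$ \cite[Section 4.4]{MKS}. The rational Euler characteristic of $G$ is $\chi(G)=1-d+1/m$, and $\chi(U)=[G:U]\chi(G)$ for $U$ of finite index \cite{Chiswell}.
\end{enumerate}

\begin{remark}
Several ideas below are borrowed. The Euler characteristic argument that opens Lemma \ref{lem:rational} is from \cite{GKL}, as is the use of an HNN splitting at the end of Theorem \ref{thm:A}. The link between Newton polygons and finite generation is classical \cite{BS, McMullen}, and Button applied Alexander polynomials to free-by-cyclic groups and groups of deficiency one in \cite{Button07, Button08}. The device of adjoining one element to a finite-index normal subgroup, used in Theorem \ref{thm:A}, also appears in \cite[Proposition 3.4]{Button08}.
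\end{remark}

\section{Groups with two generators}

By (F1), every group that we must consider has the form $G=\langle a,t\mid R\rangle$. Such a group has infinite abelianisation, so we may fix an epimorphism $\rho\colon G\to\Z$, with kernel $K$. After Nielsen moves we have $\rho(a)=0$ and $\rho(t)=1$. Put $a_i=t^iat^{-i}$. Replacing $R$ by a conjugate, we may write it as a non-trivial reduced word in $a_0,\dots,a_\ell$ for some $\ell\geqslant1$.

\begin{lemma}
\label{lem:alexander}
There is a Laurent polynomial $\Delta$ with $K^\ab\cong\Z[t^{\pm1}]/(\Delta)$, where $t$ acts by conjugation. If $K$ is free, then it has finite rank.
\end{lemma}

\begin{proof}
The group $K$ has generators $a_i$ and relators $t^jRt^{-j}$, for $i,j\in\Z$. Abelianising and sending $a_i$ to $t^i$ gives the first claim, with $\Delta$ the image of $R$.

If $K$ is free then so is $\langle a_0,\dots,a_\ell\rangle$. Its $\ell+1$ generators satisfy a non-trivial relation, so by the Hopf property its rank is at most $\ell$. Thus $a_0,\dots,a_\ell$ are linearly dependent in $K^\ab$, which means that $\Delta\neq0$. Therefore the rank of $K$, which equals $\dim K^\ab\otimes\Q$, is finite.
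\end{proof}

\subsection{Infinite-index subgroups}

We detect non-freeness with the following observation.
\begin{itemize}
\item[$(*)$] If $H$ is a free group of rank $n$, possibly infinite, and $H/N=\langle s\rangle$ is an infinite cyclic quotient, then $H_1(N;\Q)$ is a free $\Q[s^{\pm1}]$-module of rank $n-1$.
\end{itemize}
Indeed, $N$ is the fundamental group of an infinite cyclic cover of a rose. So $H_1(N;\Q)$ is the kernel of the non-zero boundary map $\Q[s^{\pm1}]^{\oplus n}\to\Q[s^{\pm1}]$, and $\Q[s^{\pm1}]$ is a principal ideal domain.

\begin{proposition}
\label{prop:polygon}
Let $U=F\rtimes\langle t\rangle$, where $F$ is free of finite rank $n\geqslant2$ and $t$ has infinite order. If $b_1(U)\geqslant2$, then some epimorphism $U\to\Z$ has non-free kernel.
\end{proposition}

\begin{proof}
Choose a homomorphism $U\to\Z$ that is non-zero on $F$, and let $N$ be the intersection of its kernel with $F$. Then $U/N\cong\Z^2$ has basis $x,t$, where $x$ generates $F/N$. Consider $M=H_1(N;\Q)$ as a module over $\Lambda=\Q[x^{\pm1},t^{\pm1}]$.

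By $(*)$, the module $M$ is free of rank $n-1$ over $\Q[x^{\pm1}]$, and $t$ acts on it by an invertible matrix $A$. So $tI-A$ is a presentation matrix for $M$ over $\Lambda$. Its determinant $P$ has degree $n-1\geqslant1$ in $t$ and non-zero constant term, so the Newton polygon of $P$ has an edge (which may be the whole polygon). Choose a basis $s,u$ of $U/N$ such that $s$ is parallel to this edge and the exponent of $u$ is maximal along it. Then the coefficient of the highest power of $u$ in $P$ is an element of $\Q[s^{\pm1}]$ with at least two terms.

The preimage $H$ of $\langle s\rangle$ in $U$ is the kernel of an epimorphism to $\Z$. Suppose that $H$ is free. By $(*)$ again, $M$ is free over $\Q[s^{\pm1}]$. Its rank is finite, because $\Q(s)\otimes_{\Q[s^{\pm1}]} M$ is a finitely generated $\Q(s)[u^{\pm1}]$-module annihilated by $P$. If $B$ is the matrix by which $u$ acts, then $uI-B$ is a second square presentation matrix for $M$ over $\Lambda$. Hence $P$ and $\det(uI-B)$ both generate the zeroth Fitting ideal of $M$, and so they differ by a unit $cs^iu^j$ of $\Lambda$. This is impossible, since $\det(uI-B)$ is monic in $u$.
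\end{proof}

The hypothesis on $b_1$ is supplied by the following known result.

\begin{theorem}[Brinkmann, Hagen--Wise, Agol]
\label{thm:betti}
Let $F$ be free of finite rank at least $2$. If a semidirect product $F\rtimes\Z$ does not contain $\Z^2$, then it has a finite-index subgroup $U$ with $b_1(U)\geqslant2$.
\end{theorem}

Such a group is hyperbolic \cite{BF, Brinkmann}, hence cocompactly cubulated \cite{HW}, hence virtually special \cite{Agol}. It therefore has a finite-index subgroup mapping onto a non-abelian free group; see \cite{Button13}.

\begin{theorem}
\label{thm:C}
If $G=\langle a,t\mid R\rangle$ has no non-free subgroup of infinite index, then $G$ is $\Z$ or $\BS(1,\pm1)$.
\end{theorem}

\begin{proof}
We have $G=K\rtimes\Z$, and $K$ is free of some finite rank $n$ by Lemma \ref{lem:alexander}. If $n\leqslant1$ we are done, so suppose that $n\geqslant 2$. A copy of $\Z^2$ in $G$ would be non-free and of infinite index, so Theorem \ref{thm:betti} gives a finite-index subgroup $U$ with $b_1(U)\geqslant2$. Applying Proposition \ref{prop:polygon} to $U=(K\cap U)\rtimes\Z$ yields a non-free subgroup of infinite index, a contradiction.
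\end{proof}

This is the two-generator case of Conjecture \ref{conj:C}.

\subsection{Mel'nikov groups}

Nothing in this subsection depends on Theorem \ref{thm:betti}. We keep the notation $G$, $\rho$, $K$ and $a_i$.

\begin{lemma}
\label{lem:rational}
If $G=\langle a,t\mid R\rangle$ is a Mel'nikov group, then $(K\cap U)^\ab$ embeds in $\Q$ for every finite-index subgroup $U$ of $G$.
\end{lemma}

\begin{proof}
Write $R=S^m$ as in (F2). The one-relator group $\rho^{-1}(m\Z)$ has integral Euler characteristic $m\chi(G)=1-m$, so it is torsion-free. As it contains $S$, we get $m=1$ and $\chi(G)=0$. By (F2), every finite-index subgroup of $G$ therefore has a presentation with two generators and one relator.

Write $U=(K\cap U)\rtimes\langle\tau\rangle$ and $M=(K\cap U)^\ab$. Lemma \ref{lem:alexander}, applied to $U$, gives $M\cong\Z[\tau^{\pm1}]/(\Delta)$ for some $\Delta$. We claim that $M/pM=\mathbb F_p[\tau^{\pm1}]/(\Delta)$ has dimension at most $1$ for every prime $p$. If not, it has a finite quotient module $E$ of dimension at least $2$. Some positive power $\tau^j$ acts trivially on $E$, so the finite-index subgroup $(K\cap U)\rtimes\langle\tau^j\rangle$ maps onto $E\times\Z$. But $E\times\Z$ cannot be generated by two elements, and the claim follows.

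In particular no prime divides $\Delta$, so $M$ is torsion-free by Gauss's lemma. Moreover, if $p$ divides neither extreme coefficient of $\Delta$, then $\dim M\otimes\Q=\dim M/pM\leqslant1$.
\end{proof}

\begin{corollary}
\label{cor:B}
Conjecture \ref{conj:B} holds for groups generated by two elements.
\end{corollary}

\begin{proof}
The group $K$ is free and non-trivial, and $K^\ab$ embeds in $\Q$. So $K\cong\Z$ and $G\cong\BS(1,\pm1)$.
\end{proof}

\begin{theorem}
\label{thm:A}
If $G=\langle a,t\mid R\rangle$ is a residually finite Mel'nikov group, then $G\cong\BS(1,n)$ for some $n\neq0$.
\end{theorem}

\begin{proof}
Let $V$ be a finite-index normal subgroup of $G$, and put $W=K\cap V$. By Lemma \ref{lem:rational}, the space $H_1(W;\Q)$ has dimension at most $1$. Since $K/W$ is finite, $H_1(K;\Q)$ is its space of $K$-coinvariants. The quotient map $H_1(W;\Q)\to H_1(K;\Q)$ is injective: if $K^\ab\neq0$ then the target has dimension $1$, and if $K^\ab=0$ then $K$ acts trivially on any space of dimension at most $1$. As $W^\ab$ is torsion-free, we deduce that
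\[
W\cap[K,K]=[W,W].
\]

Now take $g\in[K,K]$ and put $L=\langle g\rangle W=K\cap\langle g\rangle V$. A positive power of $g$ lies in $W\cap[K,K]=[W,W]\leqslant[L,L]$. By Lemma \ref{lem:rational} the group $L^\ab$ is torsion-free, so $g\in[L,L]$. But $L/W$ is cyclic, and hence $g\in W\leqslant V$. Since $V$ was arbitrary, residual finiteness gives $g=1$. Thus $K$ is abelian, and so embeds in $\Q$.

Since $G\not\cong\Z$ we have $a\neq1$, so $C=\langle a_0,\dots,a_\ell\rangle\leqslant K$ is infinite cyclic, say $C=\langle c\rangle$. Form the HNN extension of $C$ in which $t$ conjugates $\langle a_0,\dots,a_{\ell-1}\rangle$ to $\langle a_1,\dots,a_\ell\rangle$ as it does in $G$. This extension is generated by $a_0$ and $t$, which satisfy $R$, so its natural map to $G$ is an isomorphism. Hence $G=\langle c,t\mid tc^kt^{-1}=c^n\rangle$ with $k,n\neq0$. The elements $c$ and $tct^{-1}$ of $K$ commute, so Britton's lemma forces $|k|=1$ or $|n|=1$, as required.
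\end{proof}

Together, Theorem \ref{thm:C}, Corollary \ref{cor:B} and Theorem \ref{thm:A} prove Theorem \ref{thm:main}.

\section{Connections}

We end with comments on the two hypotheses that carry weight in the proof.

\subsection{Residual finiteness}

Jaikin-Zapirain--Morales \cite{JM} suggest that Conjecture \ref{conj:A} may hold without residual finiteness, and draw attention to the two-generator case. The proof of Theorem \ref{thm:A} shows, without that assumption, that $[K,K]$ lies in every finite-index subgroup. So every finite quotient of a two-generator Mel'nikov group is metacyclic.

\subsection{The virtual first Betti number}

Wilton has proved Conjecture \ref{conj:C} for any number of generators \cite[Theorem D]{Wilton}, taking the two-generator case as an ingredient. For that case, Theorem \ref{thm:betti} is unnecessary whenever the polynomial $\Delta$ of Lemma \ref{lem:alexander} vanishes at a $j$th root of unity, since then $b_1(K\rtimes\langle t^j\rangle)\geqslant2$. This covers all relators in the commutator subgroup. A positive answer to the following question would remove Theorem \ref{thm:betti} altogether.

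\begin{question}
Let $F$ be free of finite rank at least $2$. Can one find a non-free subgroup of infinite index in $F\rtimes\Z$ without using cube complexes?
\end{question}

\end{document}
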